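# A sharp error estimate for the geodesic phase-field approximation of the Steiner problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnivard, Lemenant and Santambrogio approximated the planar Steiner problem by a Modica–Mortola energy plus a geodesic penalty whose weight tends to infinity. We prove that, for $N$ terminals, the error in the minimal value is at most $CN\varepsilon$, and that almost minimizers locate a Steiner tree within Hausdorff distance $O(\sqrt\varepsilon)$. The weight need not diverge: the values converge exactly when it is at least an explicit constant, which is $2$ for the original functional. Both rates are optimal, and the results hold in every dimension. We also extend the $\Gamma$-convergence theorem for the compliance and average distance problems to every dimension, and give a rate for the latter problem.

## 1. Introduction

### Setting

Fix $n\ge2$, put $m=n-1$, and let $p>m$ and $1\le q\le p$. We write $A_r$ for the open $r$-neighbourhood of a set $A$. We write $\operatorname{St}(A)$ for the least $\mathcal H^1$ measure of a continuum (a compact connected set) containing $A$.

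For $U\subset\mathbb R^m$ let $E(u;U)=\int_U(|\nabla u|^p+\frac14u^q)$, and set
$$\sigma=\inf\{E(u;\mathbb R^m):u\in C(\mathbb R^m;[0,1])\cap W^{1,p}_{\rm loc},\ u(0)=1\},\qquad \alpha=q+m\Big(1-\frac qp\Big).$$
Then $\alpha>1$, and $\sigma>0$ by Morrey's inequality.

For an open set $\Omega\subset\mathbb R^n$, let $X(\Omega)$ be the set of $\varphi\in C(\mathbb R^n;[0,1])\cap W^{1,p}_{\rm loc}$ equal to $1$ outside $\Omega$. Define
$$M_\varepsilon(\varphi)=\frac1{\sigma\varepsilon^{m}}\int_{\mathbb R^n}\Big(\varepsilon^p|\nabla\varphi|^p+\frac{(1-\varphi)^q}{4}\Big),\qquad d_\varphi(x,y)=\inf_\Gamma\int_\Gamma\varphi\,d\mathcal H^1 .$$
The infimum is over rectifiable arcs from $x$ to $y$. Since $\varphi$ is continuous, polygonal arcs suffice. For a set $D$ of $N\ge2$ points and $x_0\in D$, put
$$S_{\varepsilon,\lambda}(\varphi)=M_\varepsilon(\varphi)+\lambda\sum_{x\in D}d_\varphi(x,x_0).$$
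When $n=p=q=2$ we have $\sigma=1$ and $\alpha=2$, and this is the functional of [BLS] with $\lambda=1/c_\varepsilon$.

### Previous results

Bonnivard, Lemenant and Santambrogio [BLS], following the announcement [LS], treat $n=p=q=2$ with $\lambda\to\infty$. They prove a liminf inequality and deduce that quasi-minimizers give Steiner trees in the limit. They also prove $\Gamma$-convergence for the compliance and average distance problems.

Bonnivard, Lemenant and Millot [BLM] replace $d_\varphi$ by $d_{\delta+\varphi^2}$. In the plane they obtain existence and regularity of minimizers and Hausdorff convergence of their sublevel sets. Bonnivard, Bretin and Lemenant [BBL] study a higher-order variant and a model for $n=3$.

In arbitrary dimension, Chambolle, Ferrari and Merlet [CFM] couple an energy of the form $M_\varepsilon$, with $q=2$ and $p>n-1$, to a flux with prescribed divergence. Bonafini, Orlandi and Oudet [BOO] use Ginzburg–Landau energies. Machado [M] treats average-distance-type problems for $p>n$ with a different connectedness penalty.

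These convergence results are qualitative. I know of no earlier error estimate for this approximation, and of no convergence result for it with bounded $\lambda$.

### New results

**Theorem 1.** There is $C=C(n,p)$ such that, for every $D$, every $\varepsilon>0$ and every $\varphi\in X(\mathbb R^n)$,
$$\operatorname{St}(D)\le M_\varepsilon(\varphi)+\alpha\sum_{x\in D}d_\varphi(x,x_0)+CN\varepsilon .$$

No assumption is made on the diameter of $D$ or the separation of its points.

**Theorem 2.** Let $\Omega$ be an open set containing $\operatorname{conv}D$, and put $s(\varepsilon,\lambda)=\inf_{X(\Omega)}S_{\varepsilon,\lambda}$.

**(a) Values.** There is $C=C(n,p,q)$ such that, for all $\lambda\ge\alpha$,
$$-CN\varepsilon\le s(\varepsilon,\lambda)-\operatorname{St}(D)\le C\varepsilon .$$
This holds for all $\varepsilon>0$ if $\Omega=\mathbb R^n$, and for $\varepsilon\le\varepsilon_0(D,\Omega,p,q)$ in general.

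**(b) Sets.** Let $\lambda\ge\lambda_0>\alpha$, and let $\varphi\in X(\Omega)$ satisfy $S_{\varepsilon,\lambda}(\varphi)\le s(\varepsilon,\lambda)+\zeta$. Put
$$K_\varphi=\{x: d_\varphi(x,x_0)<\varepsilon+\max_{D}d_\varphi(\cdot,x_0)\}.$$
If $\varepsilon+\zeta$ is small enough, there is a Steiner tree $T$ of $D$ with
$$d_H(K_\varphi,T)\le C\sqrt{\varepsilon+\zeta},\qquad C=C(D,\lambda_0,p,q).$$

**(c) Optimality.**

1. If $\lambda<\alpha$, then $\limsup_{\varepsilon\to0}s(\varepsilon,\lambda)<\operatorname{St}(D)$ for every $D$.
2. The term $CN\varepsilon$ in Theorem 1 cannot be replaced by $o(N)\varepsilon$.
3. If $p\ge2$, $N=2$, $\lambda\ge\alpha$ and $\varepsilon\le\operatorname{St}(D)$, then $s(\varepsilon,\lambda)\ge\operatorname{St}(D)+c\varepsilon$, with $c=c(n,p,q)>0$.
4. The exponent $1/2$ in (b) cannot be increased.

The condition $p>n-1$ is necessary when $n\ge3$. Otherwise segments have zero $p$-capacity, and the unnormalized functional has infimum $0$.

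For the next theorem, let $\operatorname{St}_\Omega$ be defined like $\operatorname{St}$, using continua in $\overline\Omega$. For a finite signed measure $\nu$ on $\overline\Omega$ and $y\in\overline\Omega$, put
$$G_{\varepsilon,\lambda}(\varphi,\nu,y)=M_\varepsilon(\varphi)+\lambda\int d_\varphi(x,y)\,d|\nu|(x)$$
if $\varphi\in X(\Omega)$, and $G_{\varepsilon,\lambda}=+\infty$ otherwise.

**Theorem 3.** Let $\Omega\subset\mathbb R^n$ be bounded and open.

**(a)** Suppose that $\varepsilon\to0$, $\varphi_\varepsilon\in X(\Omega)$, $y_\varepsilon\to y$ in $\overline\Omega$, and $d_{\varphi_\varepsilon}(\cdot,y_\varepsilon)\to d$ locally uniformly. Then $K=\{d=0\}$ is a continuum, $y\in K\subset\overline\Omega$, and $\mathcal H^1(K)\le\liminf M_\varepsilon(\varphi_\varepsilon)$.

**(b)** Let $\Omega$ be star-shaped with respect to a ball, and let $\lambda_\varepsilon\to\infty$ with $\varepsilon\lambda_\varepsilon\to0$. Use $L^2(\Omega)$ convergence for $\varphi$ and distributional convergence in $\mathbb R^n$ for $\nu$. Then $G_{\varepsilon,\lambda_\varepsilon}$ sequentially $\Gamma$-converges to the functional equal to $\operatorname{St}_\Omega(\operatorname{spt}\nu\cup\{y\})$ if $\varphi=1$, and to $+\infty$ otherwise. Recovery sequences can keep $\nu$ and $y$ fixed.

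**(c)** Let $\Omega$ be convex and let $f$ be a probability measure on $\overline\Omega$. Put
$$\mathcal A=\min_\Sigma\Big\{\int\operatorname{dist}(x,\Sigma)\,df+\mathcal H^1(\Sigma)\Big\},\qquad \mathcal A_{\varepsilon,\lambda}=\inf_{\varphi,\nu,y}\big\{W_1(f,\nu)+G_{\varepsilon,\lambda}(\varphi,\nu,y)\big\}.$$
Here $\Sigma\subset\overline\Omega$ is a continuum, $\nu$ is a probability measure on $\overline\Omega$, and $W_1$ is the Wasserstein distance. For small $\varepsilon$ and all $\lambda\ge\varepsilon^{-1/2}$,
$$|\mathcal A_{\varepsilon,\lambda}-\mathcal A|\le C(\Omega,p,q)\sqrt\varepsilon .$$

In (b) one may take $\nu=\operatorname{div}v+f$ and add the lower semicontinuous terms $\frac1r\int|v|^r+|\operatorname{div}v|(\overline\Omega)$, because recovery sequences keep $v$ fixed. This gives the $\Gamma$-convergence theorem of [BLS] in every dimension, with the base point $y$ included in the set to be connected.

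I do not address the existence of minimizers for fixed $\varepsilon$, and the constants $C$ are not optimized.

### Standard facts used

A finite set $D$ has at least one and only finitely many Steiner trees. Each is a finite polygonal tree in $\operatorname{conv}D$ with all leaves in $D$ [GP, Sm]. A continuum of finite length is connected by rectifiable arcs. By Gołąb's theorem, $\mathcal H^1$ is lower semicontinuous under Hausdorff convergence of continua [AT].

We also use Hoffman's bound [H]: for a solvable finite system of linear inequalities, the distance from any point to the solution set is at most a constant times the largest violation.

## 2. A geometric inequality

A *coordinate* is a map $\pi(x)=e\cdot x+t_0$ with $|e|=1$. Bars around a set denote Lebesgue measure.

**Theorem 4.** Let $K\subset\mathbb R^n$ be a connected finite union of closed segments, and let $\mu$ be a finite Borel measure. Let $\eta:(0,\infty)\to[0,1]$ be nonincreasing, with $0<\int\eta<\infty$. Suppose that
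$$\mu\big(A_r\cap\pi^{-1}(\pi A)\big)\ge(1-\eta(r))\,|\pi A|\tag{S}$$
for every Borel set $A\subset K$, every coordinate $\pi$ and every $r>0$. Then every $N$-point set $D\subset K$ satisfies
$$\operatorname{St}(D)\le\mu(\mathbb R^n)+C_nN\int_0^\infty\eta .$$

By (S), an arc of $K$ carries nearly as much mass as its chord is long. The difficulty is that different arcs may use the same mass. We therefore build a tree with fewer than $2N$ branches, whose separation grows linearly away from their ends. This tree may leave $K$. We pay for that with the mass of the parts of $K$ which it does not use.

**Normalization.** Dilate space and multiply $\mu$ by the same factor, so that $\int\eta=1/64$. Then
$$\eta(1)\le\tfrac1{64},\qquad \sum_{i\ge1}\eta(i)\le1 .$$
We must prove $\operatorname{St}(D)\le\mu(\mathbb R^n)+C_nN$. Put $w=10^4$. We may assume $\operatorname{diam}K>20w$, since otherwise $\operatorname{St}(D)\le20wN$.

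### Step 1. A discrete tree

Let $P$ be a maximal subset of $K$ with mutual distances at least $4$. Extend it to a maximal such subset $\widehat P$ of $\mathbb R^n$. Moving each terminal to a nearest point of $P$ changes $\operatorname{St}(D)$ by at most $4N$. So we may assume that $D\subset P$ and $2\le\#D\le N$.

Join two points of $\widehat P$ by an edge if their distance is at most $12$. An edge is *cheap*, with cost $1$, if both ends lie in $P$. Otherwise it is *expensive*, with cost
$$\Lambda=(2\beta+1)(\beta+1+10^7).$$
Here the integer $\beta=\beta(n)$ bounds the number of points of $\widehat P$ in any ball of radius $10w+4$. This graph has two properties.

- **(G1)** Distinct $x,y\in\widehat P$ are joined by a walk with at most $|x-y|/2$ edges. To see this, cut $[x,y]$ into $\lceil|x-y|/4\rceil$ equal pieces and take nearest points of $\widehat P$.
- **(G2)** If $Q\subset K$ is connected, then $P\cap Q_4$ is connected by cheap edges. Indeed, the open balls of radius $4$ about these points cover $Q$, and each meets $Q$.

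Let $T$ be a connected subgraph containing $D$ of least cost. It is a finite tree with all leaves in $D$. Let $V$ be its vertex set and $k$ its number of expensive edges.

For each $z\in P$ choose a path $Q(z)\subset K\cap\overline B(z,10w)$ from $z$ to $\partial B(z,10w)$. Put
$$Z=\{z\in P:\operatorname{dist}(Q(z),V)\ge4\}.$$
We claim that
$$10^7k\le\#Z.\tag{1}$$

Deleting the expensive edges splits $T$ into $k+1$ components. Each vertex of $V\setminus P$ is a component by itself, so $\#(V\setminus P)\le k$. Hence
$$Z^*=\{z\in P:\operatorname{dist}(Q(z),V\cap P)\ge4\}$$
has at most $\#Z+\beta k$ elements.

Let $T_0$ be the graph with vertices $(V\cap P)\cup Z^*$ and with the cheap edges of $T$. It has at most $k+1+\#Z^*$ components. By (G2) applied to $Q(z)$, each $z\in P$ can be assigned to a component of $T_0$ reached from $z$ by at most $\beta$ cheap edges. Assign the vertices of $T_0$ to their own components.

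Call two components adjacent if a cheap edge joins points assigned to them. By (G2) applied to $K$, this adjacency graph is connected. Following a spanning tree of it, we connect $T_0$ by adding at most $k+\#Z^*$ cheap walks, each with at most $2\beta+1$ edges. Minimality of $T$ gives
$$\Lambda k\le(2\beta+1)\big((\beta+1)k+\#Z\big),$$
which is (1).

Let $\widetilde K$ be the union of $K$ and the expensive edges of $T$, viewed as segments. It is connected and contains $V$. Let $\widetilde\mu$ be $\mu$ plus the restriction of $\mathcal H^1$ to these segments, so that
$$\widetilde\mu(\mathbb R^n)\le\mu(\mathbb R^n)+12k.\tag{2}$$
The pair $(\widetilde K,\widetilde\mu)$ satisfies (S): apply (S) to $A\cap K$ and use $\mathcal H^1(A\setminus K)\ge|\pi(A\setminus K)|$. Consequently, for every path $Q\subset\widetilde K$ and every $x\in\widetilde K$,
$$\widetilde\mu(Q_1)\ge\tfrac{63}{64}\operatorname{diam}Q,\qquad \widetilde\mu(B(x,2))\ge\tfrac12.\tag{3}$$
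The second bound follows from the first, applied to a path from $x$ to $\partial B(x,1)$ inside $\overline B(x,1)$.

### Step 2. Disjoint regions around the branches

Cut $T$ at the points of $D$ and at its vertices of degree at least $3$. This gives fewer than $2N$ *branches*. We identify a branch $\gamma$ with its set of vertices. If its ends are $a$ and $a'$, put
$$\ell_\gamma=|a'-a|,\qquad \pi_\gamma(x)=\frac{(x-a)\cdot(a'-a)}{\ell_\gamma},\qquad \tau_\gamma(t)=\min(t,\ell_\gamma-t).$$
The chords $[a,a']$ form a connected set containing $D$, so
$$\sum_\gamma\ell_\gamma\ge\operatorname{St}(D).\tag{4}$$

If $x\in\gamma$ and $y$ belongs to another branch, then
$$\tau_\gamma(\pi_\gamma x)\le\min(|x-a|,|x-a'|)\le6\Lambda|x-y|.\tag{5}$$
This is clear if $x$ is an end of $\gamma$. Otherwise the path in $T$ from $x$ to $y$ first runs to an end, say $a$. Delete the edges and inner vertices between $x$ and $a$, which saves at least $|x-a|/12$. Then reconnect $x$ to $y$ by (G1), at cost at most $\Lambda|x-y|/2$. Minimality gives (5).

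Put $\delta=1/(13\Lambda)$ and define the $2$-Lipschitz functions
$$g_\gamma(x)=\delta\,\tau_\gamma(\pi_\gamma x)-\operatorname{dist}(x,\gamma).$$
*The sets $\{g_\gamma>0\}$ are pairwise disjoint.* Indeed, let $\gamma\ne\gamma'$ and suppose that $r=\operatorname{dist}(x,\gamma)\ge\operatorname{dist}(x,\gamma')$. The vertices of $\gamma$ and $\gamma'$ nearest to $x$ are at most $2r$ apart. By (5), $\tau_\gamma(\pi_\gamma x)\le12\Lambda r+r$, so $g_\gamma(x)\le0$.

### Step 3. The mass around one branch

**Lemma 5.** For every branch $\gamma$ and every $b\in[0,30w+4]$,
$$\widetilde\mu(\{g_\gamma>b\})\ge\ell_\gamma-C_n+10^{-5}\,\#\{z\in Z:g_\gamma(z)>b+30w\}.$$

*Proof.* Drop the index $\gamma$. Put $W=\{g>b\}$, and let $\nu$ be the image of $\widetilde\mu|_W$ under $\pi$.

For $j\in\mathbb Z$, call $I_j=[jw,(j+1)w)$ *heavy* if $\nu(I_j)\ge\frac{65}{64}w$, and *light* otherwise. Let $H$ be the number of heavy intervals, and put
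$$h=\sum_{I_j\text{ heavy}}(\nu(I_j)-w)\ \ge\ \frac{wH}{64}.$$
Call a path $Q\subset\widetilde K$ a *strand* if
$$\operatorname{diam}Q\ge10w,\qquad \operatorname{dist}(Q,\gamma)\ge4,\qquad g>b+4\text{ on }Q.$$
For a strand we have $Q_1\subset W$, and $\widetilde\mu(Q_1)\ge9w$ by (3). Note also that along $\gamma$ the coordinate $\pi$ goes from $0$ to $\ell$ in steps of size at most $12$.

**(i) If $Q$ is a strand, then $\pi(Q_1)$ meets a heavy interval.**

Suppose first that $\pi Q$ contains no $I_j$. Then $\pi(Q_1)$ meets at most four intervals. One of them has $\nu$-measure at least $9w/4$ and is heavy.

Suppose instead that $I_j\subset\pi Q$. Then $\delta\tau>b+4$ on $I_j$. Hence $I_j\subset(0,\ell)$, and $B(v,2)\subset W$ for each $v\in\gamma$ with $\pi v\in I_j$. Split $I_j$ into $w/16$ intervals $[t,t+16)$, and for each choose $v\in\gamma$ with $\pi v\in[t+2,t+14]$. The balls $B(v,2)$ project into $I_j$ and are disjoint from each other and from $Q_1$. Apply (3) to these balls and (S) to $Q\cap\pi^{-1}I_j$. This gives
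$$\nu(I_j)\ge\tfrac1{32}w+\tfrac{63}{64}w=\tfrac{65}{64}w .$$

**(ii) We have $\#\{z\in Z:g(z)>b+30w\}\le10^4h$.**

For such a point $z$, the path $Q(z)$ is a strand and $B(z,2)\subset W$. By (i), this ball projects into intervals whose index is within $11$ of a heavy index. All these intervals together have $\nu$-measure at most
$$(h+wH)+22H\cdot2w\le2881h.$$
The balls $B(z,2)$ are disjoint and have mass at least $1/2$ each. This proves (ii).

Now define
$$U=\{x\in\widetilde K:\operatorname{dist}(x,\gamma)\le11w\},\qquad J=\{t:\delta\tau(t)\ge b+30w\},\qquad G=J\setminus\pi U .$$
The set $J$ is a possibly empty subinterval of $(0,\ell)$, and $|J|\ge\ell-C_n$. The set $G$ consists of the levels in $J$ at which $\widetilde K$ has no point near the branch.

**(iii) The part of $G$ in light intervals has measure at most $h/2+56$.**

We first show that if $s,t\in G$ and $t-s>12$, then the slab $\pi^{-1}((s,t))$ contains a strand. Choose $v\in\gamma$ in this slab, and follow a path in $\widetilde K$ from $v$ to $a$. The path must leave the slab. It cannot reach level $s$ or $t$ at a point of $U$. So its distance to $\gamma$ reaches $11w$ before it leaves the slab. Before that moment there is a subpath on which this distance goes from $w$ to $11w$ and stays between these values. On this subpath $g\ge b+19w$, so it is a strand.

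If $|G\cap I_j|>14$, we can choose such $s,t$ in $I_j$ at distance at least $1$ from its ends. The resulting strand gives $\nu(I_j)\ge9w$. Thus $|G\cap I_j|\le14$ for every light interval.

List the intervals meeting $G$ in increasing order, and divide the list into consecutive groups of five, with at most four left over. In a group with indices $j_1<\dots<j_5$, choose $s\in G\cap I_{j_2}$ and $t\in G\cap I_{j_4}$. There is a strand between these levels, so by (i) there is a heavy index in $[j_1,j_5]$. Hence at most $5H+4$ intervals meet $G$. Since $14(5H+4)\le h/2+56$, (iii) follows.

**(iv) Let $Y$ be the part of $J\setminus G$ in light intervals. Then $\nu(Y)\ge|Y|-4/\delta$.**

For $i\ge1$ put
$$Y^i=\{t\in Y:2(i-1)\le\delta\tau(t)-b-30w<2i\}.$$
These sets partition $Y$, and $|Y^i|\le4/\delta$. If $x\in U$ and $\pi x\in Y^i$, then $g(x)>b+2i$, so $B(x,i)\subset W$. Applying (S) to $U\cap\pi^{-1}Y^i$ with $r=i$ gives $\nu(Y^i)\ge(1-\eta(i))|Y^i|$. Summing over $i$ proves (iv).

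Finally, by (iii) and (iv),
$$\widetilde\mu(W)\ge h+wH+|Y|-\frac4\delta\ge|J|+\frac h2-56-\frac4\delta .$$
Together with (ii), this proves the lemma. ∎

### Step 4. Conclusion

Let $Z'=\{z\in Z:\max_\gamma g_\gamma(z)>30w\}$. Sum Lemma 5 over the branches with $b=0$. By Step 2 and (4),
$$\widetilde\mu(\mathbb R^n)\ge\operatorname{St}(D)-C_nN+10^{-5}\,\#Z'.$$
Next take $b=30w+4$. The disjoint balls $B(z,2)$, for $z\in Z\setminus Z'$, meet none of the sets $\{g_\gamma>b\}$. So Lemma 5 and (3) give
$$\widetilde\mu(\mathbb R^n)\ge\operatorname{St}(D)-C_nN+\tfrac12\,\#(Z\setminus Z').$$
Averaging the two inequalities and using (1), we get
$$\widetilde\mu(\mathbb R^n)\ge\operatorname{St}(D)-C_nN+50k.$$
By (2), Theorem 4 follows. ∎

## 3. Proof of Theorem 1

As in [CFM], we bound the energy on $(n-1)$-dimensional slices. Put $\theta=1-2^{-p-2}$.

**Lemma 6.** Let $u\in C(B_r;[0,1])\cap W^{1,p}(B_r)$, where $B_r\subset\mathbb R^m$ is centred at $0$. Then
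$$\sigma^{-1}E(u;B_r)\ge u(0)^\alpha-\theta^{\lfloor r\rfloor}.$$

*Proof.* Put $b=u(0)$. We may assume $b>0$. The scaling $v\mapsto b\,v(\cdot/b^{1-q/p})$ multiplies $E(\cdot;\mathbb R^m)$ by $b^\alpha$. After truncation at height $b$, it follows that every nonnegative continuous Sobolev function on $\mathbb R^m$ with value $b$ at $0$ has energy at least $\sigma b^\alpha$.

We now use Widman's hole-filling device. For integers $0\le j\le r$ put $e_j=E(u;B_j)$. For $j+1\le r$ let $\chi_j=\min(1,(j+1-|x|)_+)$. Since $u^p\le u^q$,
$$\sigma b^\alpha\le E(\chi_ju;\mathbb R^m)\le e_j+2^{p+2}(e_{j+1}-e_j).$$
Equivalently, $\sigma b^\alpha-e_{j+1}\le\theta(\sigma b^\alpha-e_j)$. Iterating from $e_0=0$ proves the lemma. ∎

To prove Theorem 1, assume $M_\varepsilon(\varphi)<\infty$. Join each point of $D$ to $x_0$ by a polygonal arc, and let $K$ be the union of these arcs. Put
$$\mu=\frac1{\sigma\varepsilon^m}\Big(\varepsilon^p|\nabla\varphi|^p+\frac{(1-\varphi)^q}4\Big)dx+\alpha\varphi\,\mathcal H^1|_K .$$

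Let $A\subset K$ be Borel and let $\pi$ be a coordinate. For almost every $t$, the restriction of $\varphi$ to $\pi^{-1}(t)$ is in $W^{1,p}_{\rm loc}$. Let $e(t)$ be the integral of the energy density over $A_r\cap\pi^{-1}(t)$. By Fubini's theorem and the area formula on each segment,
$$\mu\big(A_r\cap\pi^{-1}(\pi A)\big)\ge\int_{\pi A}\Big(e(t)+\alpha\sum_{x\in A\cap\pi^{-1}(t)}\varphi(x)\Big)dt .$$
If $x\in A\cap\pi^{-1}(t)$, the slice of $A_r$ contains the $m$-dimensional disc of radius $r$ about $x$. By Lemma 6 and rescaling, the integrand is at least
$$(1-\varphi(x))^\alpha+\alpha\varphi(x)-\theta^{\lfloor r/\varepsilon\rfloor}\ge1-\theta^{\lfloor r/\varepsilon\rfloor}.$$
The last step is Bernoulli's inequality.

Thus (S) holds with $\eta(r)=\theta^{\lfloor r/\varepsilon\rfloor}$, and $\int\eta=2^{p+2}\varepsilon$. Theorem 4 gives
$$\operatorname{St}(D)\le M_\varepsilon(\varphi)+\alpha\int_K\varphi\,d\mathcal H^1+2^{p+2}C_nN\varepsilon .$$
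Taking the infimum over the arcs proves Theorem 1. ∎

**Remark.** The same proof applies to the penalty of [BLM]. Let $n=p=q=2$ and $\lambda\ge1$. Replace $\alpha\varphi$ by $\lambda\varphi^2$ in $\mu$, and use $(1-a)^2+\lambda a^2\ge\lambda/(1+\lambda)$. Then $\frac{1+\lambda}\lambda\mu$ satisfies (S) with $\min(1,2\eta)$, so
$$M_\varepsilon(\varphi)+\lambda\sum_{x\in D}d_{\varphi^2}(x,x_0)\ge\frac{\lambda}{1+\lambda}\operatorname{St}(D)-CN\varepsilon .$$

## 4. The upper bound and Theorem 2(a)

**Lemma 7.** There are $C,c,R_0>0$, depending only on $n,p,q$, with the following property. For every continuum $\Sigma$ of finite length, every $\varepsilon>0$ and every $R\in[R_0,\infty]$, there is $\varphi\in X(\Sigma_{R\varepsilon})$ vanishing on $\Sigma$ with
$$M_\varepsilon(\varphi)\le(1+Ce^{-cR})\big(\mathcal H^1(\Sigma)+C\varepsilon\big).$$
In particular $d_\varphi=0$ on $\Sigma\times\Sigma$.

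*Proof.* Write $\omega_j$ for the volume of the unit ball of $\mathbb R^j$. We use the folklore bound
$$|\Sigma_r|\le\omega_mr^m\mathcal H^1(\Sigma)+\omega_nr^n.\tag{6}$$
For polygonal trees it follows by induction, because attaching a segment of length $l$ adds at most $\omega_mr^ml$ to the volume. In general, apply it to Steiner trees of increasing finite subsets of $\Sigma$ with dense union.

The infimum $\sigma$ is attained, by the direct method and Morrey's inequality. By Schwarz symmetrization there is a minimizer $\psi(|x|)$ with $\psi$ nonincreasing. Where $r>0$ and $\psi>0$, the Euler–Lagrange equation reads
$$p\,(r^{m-1}|\psi'|^{p-1})'=-\tfrac q4r^{m-1}\psi^{q-1}.$$
Hence $|\psi'|$ is nonincreasing, and so is $F=|\psi'|^p+\frac14\psi^q$. By Lemma 6, the energy of the minimizer outside $B_r$ is at most $\sigma\theta^{\lfloor r\rfloor}$. So $F$ and $\psi$ decay exponentially.

Put $u=\psi(\operatorname{dist}(\cdot,\Sigma)/\varepsilon)$. The superlevel sets of $F$ are intervals starting at $0$. The layer-cake formula and (6) therefore give
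$$M_\varepsilon(1-u)\le\frac{\mathcal H^1(\Sigma)}\sigma\int_{\mathbb R^m}F(|x|)\,dx+\frac\varepsilon\sigma\int_{\mathbb R^n}F(|x|)\,dx=\mathcal H^1(\Sigma)+C\varepsilon .$$
The same bound for the Lipschitz functions $\min(u,1-1/j)$ shows that $u\in W^{1,p}$. Finally, take
$$1-\varphi=\frac{(u-\psi(R))_+}{1-\psi(R)}.$$
This multiplies the energy by at most $(1-\psi(R))^{-p}$. ∎

The lower bound in Theorem 2(a) follows from Theorem 1. For the upper bound, apply Lemma 7 to a Steiner tree with $R=\operatorname{dist}(\operatorname{conv}D,\mathbb R^n\setminus\Omega)/\varepsilon$. ∎

## 5. Proof of Theorem 2(b)

**Lemma 8.** There are $C,\rho_0>0$, depending on $D$, with the following property. If $0<\rho\le\rho_0$ and $\Sigma\supset D$ is a finite polygonal tree with $\mathcal H^1(\Sigma)\le\operatorname{St}(D)+\rho$, then $\Sigma\subset T_{C\sqrt\rho}$ for some Steiner tree $T$ of $D$.

*Proof.* Let $\Sigma'$ be the smallest subtree containing $D$. Then $\mathcal H^1(\Sigma\setminus\Sigma')\le\rho$, so every point of $\Sigma$ is within $\rho$ of $\Sigma'$.

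Cut $\Sigma'$ into arcs at $D$ and at its other branch points $y=(y_1,\dots,y_j)$, where $j\le N-2$. The chords of these arcs form a connected set containing $D$. So each arc is longer than its chord by at most $\rho$, and hence lies within $C\sqrt\rho$ of that chord.

The total chord length is $L(y)=\sum_e|l_e(y)|$, where the chord vectors $l_e$ are affine in $y$. The function $L$ is convex and coercive, and $\min L\ge\operatorname{St}(D)$. There are finitely many combinatorial types. Thus, for small $\rho_0$, only types with $\min L=\operatorname{St}(D)$ occur.

Fix such a type. The optimality condition at a minimizer gives vectors $\xi_e$ with $|\xi_e|\le1$ such that $\sum_e\xi_e\cdot l_e$ is identically equal to $\operatorname{St}(D)$. Hence
$$\sum_e\big(|l_e(y)|-\xi_e\cdot l_e(y)\big)=L(y)-\operatorname{St}(D)\le\rho .$$
Let $C_e=\{l:|l|=\xi_e\cdot l\}$. If $|\xi_e|<1$, then $C_e=\{0\}$ and $|l|-\xi_e\cdot l\ge(1-|\xi_e|)|l|$. If $|\xi_e|=1$, then $C_e$ is a ray and
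$$\big|l-|l|\xi_e\big|^2=2|l|\,(|l|-\xi_e\cdot l).$$
In both cases $\operatorname{dist}(l_e(y),C_e)\le C\sqrt\rho$.

The minimizers of $L$ are exactly the solutions of the polyhedral system $l_e\in C_e$. By Hoffman's bound, $y$ is within $C\sqrt\rho$ of a minimizer. The chords of that minimizer form the required Steiner tree. ∎

Now put $\rho=\varepsilon+\zeta$. Theorem 1 and Theorem 2(a) give
$$(\lambda-\alpha)\sum_{x\in D}d_\varphi(x,x_0)\le C\rho .$$
So $d_\varphi(\cdot,x_0)\le C\rho$ on $K_\varphi$.

Let $T^1,\dots,T^k$ be the Steiner trees of $D$. For any $z_1,\dots,z_k\in K_\varphi$, Theorem 1 gives
$$\operatorname{St}(D\cup\{z_1,\dots,z_k\})\le\operatorname{St}(D)+C\rho .$$
By Lemma 8, all the $z_i$ lie in $(T^j)_r$ for a single $j$, where $r=C\sqrt\rho$. If no $(T^j)_r$ contained $K_\varphi$, choosing $z_j\in K_\varphi\setminus(T^j)_r$ would contradict this. Hence $K_\varphi\subset T_r$ for some Steiner tree $T$.

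For the reverse inclusion, note that $K_\varphi$ contains $D$. It is also path connected, since almost minimizing arcs to $x_0$ stay inside it. The intrinsic distance on $T$ is at most $C_T$ times the Euclidean distance, for some constant $C_T$.

Remove an open segment $I$ of length $2C_Tr$ from an edge of $T$. The two remaining components each meet $D$, and they are at distance at least $2r$. Their open $r$-neighbourhoods are disjoint, so $K_\varphi$ must meet $I_r$. For small $r$, every point of $T$ lies in the closure of such a segment $I$. Thus $d_H(K_\varphi,T)\le(2C_T+1)r$. ∎

## 6. Proof of Theorem 2(c)

**1.** A Steiner tree $T$ has a leaf $x_1\ne x_0$. Let $I\subset T$ be a closed segment of length $l>0$ that ends at $x_1$ and contains no other terminal or branch point. Fix $b\in(0,1)$. Use Lemma 7 to obtain $1-u_1\in X(\Omega)$ for $\overline{T\setminus I}$ at scale $\varepsilon$, and $1-u_2\in X(\Omega)$ for $I$ at scale $\varepsilon'=b^{1-q/p}\varepsilon$.

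We have $M_\varepsilon(1-bu_2)=b^\alpha M_{\varepsilon'}(1-u_2)$. So $\varphi=1-\max(u_1,bu_2)$ satisfies
$$S_{\varepsilon,\lambda}(\varphi)\le\operatorname{St}(D)+l\big(b^\alpha+\lambda(1-b)-1\big)+O(\varepsilon).$$
If $\lambda<\alpha$, the bracket is negative for $b$ close to $1$.

**2.** Let $D=\kappa\varepsilon\{1,\dots,j\}^n$ with $0<\kappa<1$ and $j\ge1/\kappa$, so that $N=j^n$. The open balls of radius $\kappa\varepsilon/2$ about the terminals are disjoint, so $\operatorname{St}(D)\ge N\kappa\varepsilon/2$. The function $\varphi=\min(1,\operatorname{dist}(\cdot,\operatorname{conv}D)/\varepsilon)$ has zero penalty and $M_\varepsilon(\varphi)\le CN\kappa^n\varepsilon$. For a small fixed $\kappa$ this gives
$$\operatorname{St}(D)-S_{\varepsilon,\alpha}(\varphi)\ge N\kappa\varepsilon/4 .$$

**3.** Rescale so that $\varepsilon=1$ and $D=\{0,\ell e_1\}$ with $\ell\ge1$. Given $\varphi$, put $u=1-\varphi$, $u_t=u(t,\cdot)$ and $b(t)=\sup u_t$. By Lemma 6, for almost every $t$,
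$$k(t):=\sigma^{-1}E(u_t;\mathbb R^m)+\alpha(1-b(t))\ge1 .$$
We have $d_\varphi(0,\ell e_1)\ge\int_0^\ell(1-b(t))\,dt$. Since $p\ge2$, we also have $|\nabla u|^p\ge|\partial_tu|^p+|\nabla u_t|^p$. Therefore
$$\xi:=S_{1,\lambda}(\varphi)-\ell\ge\int_0^1(k-1)\,dt+\frac1\sigma\int|\partial_tu|^p+\frac1{4\sigma}\int_{\{t<0\}}u^p .$$
Comparing $u_t$ with $u_{t-1}$ gives $\int_0^1\|u_t\|_p^p\,dt\le C\xi$. So some $t\in(0,1)$ satisfies both $k(t)\le1+C\xi$ and $\|u_t\|_p^p\le C\xi$.

If $\xi\le1$, the Gagliardo–Nirenberg inequality gives
$$b(t)\le C\|u_t\|_p^{1-m/p}\|\nabla u_t\|_p^{m/p}\le C\xi^{(p-m)/p^2}.$$
Thus $\alpha(1-C\xi^{(p-m)/p^2})\le1+C\xi$. Since $\alpha>1$, this forces $\xi\ge c>0$.

**4.** Take two terminals at distance $1$. Join them by a symmetric two-segment path $\Sigma$ of height $\sqrt\varepsilon$, whose length is at most $1+2\varepsilon$. The function given by Lemma 7 satisfies the hypothesis of (b) with $\zeta=C\varepsilon$. But $K_\varphi\supset\Sigma$, so $d_H(K_\varphi,T)\ge\sqrt\varepsilon$. ∎

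## 7. Proof of Theorem 3

**(a)** Write $d_\varepsilon=d_{\varphi_\varepsilon}(\cdot,y_\varepsilon)$. These functions are $1$-Lipschitz and satisfy $d_\varepsilon\ge\operatorname{dist}(\cdot,\Omega)$. So $K$ is compact and $y\in K\subset\overline\Omega$.

Choose $t_\varepsilon\to0$ with $t_\varepsilon>\sup_{\Omega_1}|d_\varepsilon-d|$. For small $\varepsilon$,
$$K\subset\{d_\varepsilon<t_\varepsilon\}\subset\{d<2t_\varepsilon\}.$$
The middle sets are connected and converge to $K$ in the Hausdorff distance. Hence $K$ is connected.

For a finite set $D\subset K$, apply Theorem 1 to $D\cup\{y_\varepsilon\}$ with base point $y_\varepsilon$. This gives $\operatorname{St}(D)\le\liminf M_\varepsilon(\varphi_\varepsilon)$. Take increasing finite subsets of $K$ with dense union. A subsequence of their Steiner trees converges to a continuum containing $K$, and Gołąb's theorem gives the length bound. (Measuring a continuum by Steiner trees of its finite subsets goes back to Menger and Choquet; see [Sw].)

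**(b)** Let $(\varphi_\varepsilon,\nu_\varepsilon,y_\varepsilon)\to(\varphi,\nu,y)$, and suppose that the lower limit of the energies is finite. Pass to a subsequence realizing it, along which $d_\varepsilon\to d$ locally uniformly. The bound on $M_\varepsilon$ gives $\varphi=1$.

On a compact set disjoint from $K=\{d=0\}$, the mass of $|\nu_\varepsilon|$ is $O(1/\lambda_\varepsilon)$. Hence $\operatorname{spt}\nu\subset K$, and (a) gives the liminf inequality.

For the limsup inequality, translate so that $\Omega$ is star-shaped with respect to $B(0,r_0)$. Let $\Sigma\subset\overline\Omega$ be a continuum of finite length. For $t=R\varepsilon/r_0<1$, the $R\varepsilon$-neighbourhood of $(1-t)\Sigma$ lies in $\Omega$. Lemma 7, applied to $(1-t)\Sigma$, gives $\varphi\in X(\Omega)$ with
$$M_\varepsilon(\varphi)\le(1+Ce^{-cR})(\mathcal H^1(\Sigma)+C\varepsilon),\qquad d_\varphi\le CR\varepsilon\ \text{ on }\Sigma\times\Sigma.\tag{7}$$
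If $\operatorname{St}_\Omega(\operatorname{spt}\nu\cup\{y\})$ is finite, take $\Sigma$ attaining it. Choose $R=R_\varepsilon\to\infty$ with $R_\varepsilon\varepsilon\lambda_\varepsilon\to0$. Then (7) gives a recovery sequence with $\nu$ and $y$ fixed.

**(c)** For the upper bound, take an optimal $\Sigma$ and a point $y\in\Sigma$. Let $\nu$ be the image of $f$ under a Borel nearest-point projection onto $\Sigma$. Dilate $\Sigma$, $y$ and $\nu$ by the factor $1-t$ from (b), with $R=\varepsilon^{-1/2}$. This changes $W_1(f,\nu)$ by $O(\sqrt\varepsilon)$. For the function in (7) the penalty then vanishes, so $\mathcal A_{\varepsilon,\lambda}\le\mathcal A+C\sqrt\varepsilon$.

For the lower bound, fix $(\varphi,\nu,y)$ and let $j=\lfloor\varepsilon^{-1/2}/\alpha\rfloor$, which is at least $2$ for small $\varepsilon$. Take independent random points $X_1,\dots,X_j$ with law $\nu$, and put $D=\{y,X_1,\dots,X_j\}$. Since $\alpha j\le\lambda$, Theorem 1 gives
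$$\mathbb E\operatorname{St}(D)\le G_{\varepsilon,\lambda}(\varphi,\nu,y)+C\sqrt\varepsilon .$$
Let $r_i=\min_{i'\ne i}|X_i-X_{i'}|$. The open balls $B(X_i,r_i/2)$ are disjoint, so $\sum_i r_i\le2\operatorname{St}(D)$. By independence and symmetry,
$$\mathbb E\int\operatorname{dist}(x,D)\,d\nu\le\mathbb E\,r_1\le\frac2j\,\mathbb E\operatorname{St}(D).$$
A Steiner tree of $D$ lies in $\overline\Omega$ by convexity, and $\operatorname{dist}(\cdot,D)$ is $1$-Lipschitz. Therefore
$$\mathcal A\le W_1(f,\nu)+\int\operatorname{dist}(x,D)\,d\nu+\operatorname{St}(D).$$
Take expectations and then the infimum over $(\varphi,\nu,y)$. This gives
$$\mathcal A\le(1+2/j)(\mathcal A_{\varepsilon,\lambda}+C\sqrt\varepsilon).$$
Since $\mathcal A\le\operatorname{diam}\Omega$, we conclude that $\mathcal A_{\varepsilon,\lambda}\ge\mathcal A-C\sqrt\varepsilon$. ∎

## References

[AT] L. Ambrosio, P. Tilli, *Topics on Analysis in Metric Spaces*, Oxford University Press, 2004.

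[BBL] M. Bonnivard, E. Bretin, A. Lemenant, Numerical approximation of the Steiner problem in dimension 2 and 3, *Math. Comp.* 89 (2020), 1–43.

[BLM] M. Bonnivard, A. Lemenant, V. Millot, On a phase field approximation of the planar Steiner problem: existence, regularity, and asymptotic of minimizers, *Interfaces Free Bound.* 20 (2018), 69–106.

[BLS] M. Bonnivard, A. Lemenant, F. Santambrogio, Approximation of length minimization problems among compact connected sets, *SIAM J. Math. Anal.* 47 (2015), 1489–1529; arXiv:1403.3004.

[BOO] M. Bonafini, G. Orlandi, É. Oudet, Variational approximation of functionals defined on 1-dimensional connected sets in $\mathbb R^n$, *Adv. Calc. Var.*, doi:10.1515/acv-2019-0031.

[CFM] A. Chambolle, L. Ferrari, B. Merlet, Variational approximation of size-mass energies for $k$-dimensional currents, *ESAIM Control Optim. Calc. Var.* 25 (2019), art. 43.

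[GP] E. N. Gilbert, H. O. Pollak, Steiner minimal trees, *SIAM J. Appl. Math.* 16 (1968), 1–29.

[H] A. J. Hoffman, On approximate solutions of systems of linear inequalities, *J. Res. Nat. Bur. Standards* 49 (1952), 263–265.

[LS] A. Lemenant, F. Santambrogio, A Modica–Mortola approximation for the Steiner problem, *C. R. Math. Acad. Sci. Paris* 352 (2014), 451–454.

[M] J. M. Machado, Phase-field approximation for 1-dimensional shape optimization problems, preprint, 2024 (cited from memory; not used in any proof).

[Sm] W. D. Smith, How to find Steiner minimal trees in Euclidean $d$-space, *Algorithmica* 7 (1992), 137–177.

[Sw] K. J. Swanepoel, Outer linear measure of connected sets via Steiner trees, arXiv:1908.02230.
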